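# Finding and weighing the dense regions of an arbitrary distribution under Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown distribution $P$ on $\mathbb R^d$ is observed through additive standard Gaussian noise. Efficient methods for this deconvolution problem usually assume that $P$ has few atoms. We assume nothing about $P$, and ask for the location and mass of its *heavy hitters*, the balls of radius $r$ that have mass at least $\varepsilon$. We determine the complexity of this task, up to a polynomial, for all $d$, $r$ and $\varepsilon\le 1/9$. Put $L=\ln(1/\varepsilon)$ and
$$\kappa=L+\frac{L^2}{r^2}+\Big(\frac{dL^4}{r^4}\Big)^{1/3}.$$

- We give an algorithm that finds all heavy hitters and estimates the mass of every ball of radius $r$. It uses $d\,e^{O(\kappa)}$ samples and $\mathrm{poly}(d)\,e^{O(\kappa)}$ time.
- We show that $e^{\Omega(\kappa)}$ samples are needed even to weigh one prescribed ball.

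For constant $r$ and $\varepsilon$ the complexity is therefore $\exp(\Theta(d^{1/3}))$. For $\varepsilon=1/d$ it is polynomial exactly when $r=\Omega((d\log d)^{1/4})$, which is the scale of classical distance-based clustering.

## 1 Introduction

Let $P$ be a probability measure on $\mathbb R^d$. We receive independent samples
$$Y=X+Z,\qquad X\sim P,\quad Z\sim N(0,I_d),$$
with $X$ and $Z$ independent. Recovering $P$ is the Gaussian deconvolution problem. When $P$ has finite support, it is the problem of learning a mixture of spherical Gaussians.

Learning an arbitrary $P$ in Wasserstein distance takes exponentially many samples in $d$ even without noise. Without noise, however, the small balls that carry substantial mass are easy to find. This paper determines how much harder the noise makes that task.

### 1.1 Background on deconvolution and Gaussian mixtures

In fixed dimension, Gaussian deconvolution has logarithmic minimax rates [CH88, Fan91, DM13]. In one dimension, the mass of an atom has been studied as the proportion of null effects in multiple testing [CJ10].

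Work in high dimension has concentrated on mixtures of $k$ separated components. Dasgupta [Das99] required a separation of order $\sqrt d$. Dasgupta and Schulman [DS07] and Arora and Kannan [AK05] reduced it to about $d^{1/4}$, the scale at which distances between samples reveal the clusters. Vempala and Wang [VW04] replaced $d$ by $k$ using a projection onto the span of the means. The statistical threshold is $\sqrt{\log k}$ [RV17], and polynomial time is known just above it [LL22].

These improvements on $d^{1/4}$ use the bound on the number of components. They do not apply when a few heavy components are accompanied by an arbitrary cloud of light ones.

### 1.2 This work: Deconvolution with no bound on the number of components

We consider the following question.

> How many noisy samples, and how much time, are needed to find and weigh the dense regions of an *arbitrary* distribution on $\mathbb R^d$?

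The question is not a named conjecture. To our knowledge it was unresolved even for constant radius and accuracy: we know of neither a subexponential upper bound nor a superpolynomial lower bound in the literature.

**Related work.** Chen, De, Huang, Nadimpalli, Servedio and Yang [CDH+25] defined a heavy hitter distance for distributions on the torus. They showed that recovery in this distance from noisy *Fourier coefficients* has complexity about $\exp(\sqrt d)$. Our recovery criterion is a variant of theirs.

The closest work with Gaussian samples is that of Qiao et al. [QGR+22]. They test whether a separated mixture has a component near a given point, with a method suited to low dimension.

List-decodable mean estimation [CSV17, DKS18] tolerates an arbitrary remainder and returns a short list with a point near each heavy component. It does not say which entries are genuine. Our lower bound shows that deciding this takes superpolynomially many samples.

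### 1.3 Our results

Write $B(c,r)$ for the closed Euclidean ball. Throughout, $d\ge1$, $r>0$, $0<\varepsilon\le1/9$, and $L$ and $\kappa=\kappa(d,r,\varepsilon)$ are as in the abstract. Implied constants are absolute unless stated otherwise. Time counts operations on real numbers, including exponentials and rounding.

#### 1.3.1 Weighing one ball

We begin with the case where the center is given.

**Theorem 1.** *Given $c\in\mathbb R^d$ and $\delta\in(0,1/2)$, one can use $e^{O(\kappa)}\log(1/\delta)$ samples and $d\,e^{O(\kappa)}\log(1/\delta)$ time to compute a number $\hat p$ such that, with probability at least $1-\delta$,*
$$P(B(c,r))-\varepsilon\le\hat p\le P(B(c,2r))+\varepsilon .$$

#### 1.3.2 Heavy hitter recovery

Our main positive result needs no information about where the mass lies.

**Theorem 2.** *There is an algorithm that uses $d\,e^{O(\kappa)}$ samples and $\mathrm{poly}(d)\,e^{O(\kappa)}$ time. It outputs a list $\mathcal C\subset\mathbb R^d$ and a function $\hat p$ that can be evaluated within the same time bound. For every $P$, the following hold with probability at least $9/10$.*

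1. *Every $x$ with $P(B(x,r))\ge\varepsilon$ is within distance $61r$ of a point of $\mathcal C$.*
2. *Every $c\in\mathcal C$ has $P(B(c,24r))\ge\varepsilon/2$, and $|\mathcal C|\le2/\varepsilon$.*
3. *For all $c\in\mathbb R^d$ simultaneously, $P(B(c,r))-\varepsilon\le\hat p(c)\le P(B(c,3r))+\varepsilon$.*

The exponent $\kappa$ cannot be improved, whatever constant slack is allowed in the radii.

**Theorem 3.** *For every $C\ge1$ there is $c_C>0$ with the following property. For all $d,r,\varepsilon$ there are distributions $P_0,P_1$ on $\mathbb R^d$ such that*

- *(a) $P_1(\{0\})\ge3\varepsilon$ and $P_0(B(0,2Cr))=0$;*
- *(b) $\mathrm{TV}\big(P_0*N(0,I_d),\,P_1*N(0,I_d)\big)\le e^{-c_C\kappa}$.*

Take $C=61$. An estimate as in Theorem 1 at the origin is at least $2\varepsilon$ under $P_1$ and at most $\varepsilon$ under $P_0$. A list satisfying items 1 and 2 of Theorem 2 meets $B(0,61r)$ under $P_1$ and avoids it under $P_0$. Hence either task, performed with success probability $2/3$, needs at least $e^{c_C\kappa}/3$ samples.

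**Corollary 4.** *Suppose $\varepsilon\le1/d$. Heavy hitter recovery is possible from $\mathrm{poly}(1/\varepsilon)$ samples if and only if $r=\Omega\big(\sqrt L+(dL)^{1/4}\big)$. In that case $\mathrm{poly}(1/\varepsilon)$ time also suffices.*

Indeed, this condition on $r$ is equivalent to $\kappa=O(L)$. So the $d^{1/4}$ scale of distance-based clustering becomes an information-theoretic threshold once the number of components is unrestricted.

### 1.4 Techniques

#### 1.4.1 The positive result

For $0\le s\le1/4$, the function $e^{-s\|X-c\|^2}$ has an unbiased estimator with second moment $e^{O(ds^2)}$. Resolving radius one directly would require $s$ of constant order, at cost $e^{\Omega(d)}$.

We instead apply a polynomial of degree about $m$ to the much wider function $e^{-\|X-c\|^2/m^2}$. This resolves radius one because a bounded polynomial of degree $m$ can change within $1/m^2$ of an endpoint. The coefficients cost $e^{O(m)}$ and the noise costs $e^{O(d/m^2)}$, and these balance at $m=d^{1/3}$. The endpoint phenomenon is classical; see Paturi [Pat92]. Composing such a polynomial with a distance statistic, and amplifying it as in [DGJ+10], is the construction used on the torus in [CDH+25].

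A search over centers would take exponential time. To avoid it, we average $O(1+L/r^2)$ samples to form an *anchor*. With probability $e^{-O(\kappa)}$, all of them come from one heavy ball. The anchor may still be very far from that ball. However, its error is nearly orthogonal to the displacement of a typical point of $P$, so it shifts most squared distances by about the same amount. We guess this shift, apply the bump function to the shifted distances, and compute a weighted mean.

#### 1.4.2 The negative result

We use rotation-invariant distributions whose squared radii have the same first $k$ moments. One has an atom at zero and the other has a gap there. Averaging over the sphere makes the noisy distributions $2^{-k}$-close even when squared radii range up to about $\sqrt{kd}$. Chebyshev extrapolation then allows a gap of about $\sqrt{kd}/k^2$, which is constant at $k=d^{1/3}$. Moment matching is a standard lower bound method, and the one-dimensional pair is of the kind used by Wu and Yang [WY19].

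### 1.5 Connections with population recovery

In population recovery, one estimates the point masses of a distribution on $\{0,1\}^d$ after independent bit flips. At constant noise and accuracy its complexity is about $\exp(d^{1/3})$ [PSW17, DOS20]. Those proofs also reduce to a one-dimensional extremal problem for the distance to a fixed point. Theorems 1 and 3 can be viewed as Euclidean counterparts.

The search problem is different. On the cube, heavy points can be found one coordinate at a time. In $\mathbb R^d$ the coordinate errors accumulate, which is why we use anchors.

### 1.6 Organization

Section 2 records the Gaussian identities we need. Section 3 constructs the bump function and proves Theorem 1. Sections 4 and 5 prove Theorems 2 and 3.

## 2 Preliminaries

We use the median-of-means estimator. If a real random variable has second moment at most $V$, its mean can be estimated within $\theta$, with failure probability $\delta$, from $O((1+V/\theta^2)\log(1/\delta))$ samples.

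For $0\le s\le1/4$ and $w\in\mathbb R^d$, define
$$G_s(w)=(1-2s)^{-d/2}\exp\Big(-\frac{s\|w\|^2}{1-2s}\Big),\qquad H_s(w)=\frac{G_s(w)}{1-2s}\,w .$$

**Lemma 5.** *If $W\sim N(\mu,I_d)$, then*
$$\mathbb E\,G_s(W)=e^{-s\|\mu\|^2},\qquad \mathbb E\,H_s(W)=e^{-s\|\mu\|^2}\mu,$$
$$\mathbb E\,G_s(W)^2\le \exp\Big(4ds^2-\frac{2s\|\mu\|^2}{1+2s}\Big),\qquad \mathbb E\|H_s(W)\|^2\le4(\|\mu\|^2+d)\,\mathbb E\,G_s(W)^2 .$$

*Proof.* For $u\ge0$, completing the square gives
$$\mathbb E\big[e^{-u\|W\|^2}f(W)\big]=(1+2u)^{-d/2}e^{-u\|\mu\|^2/(1+2u)}\,\mathbb Ef(W'),\qquad W'\sim N\Big(\frac{\mu}{1+2u},\frac{I_d}{1+2u}\Big).$$
The choice $u=s/(1-2s)$ gives the two expectations. The choice $u=2s/(1-2s)$ gives
$$\mathbb E\,G_s(W)^2=(1-4s^2)^{-d/2}e^{-2s\|\mu\|^2/(1+2s)},$$
and $(1-4s^2)^{-1/2}\le e^{4s^2}$. The last bound follows from $\mathbb E\|W'\|^2\le\|\mu\|^2+d$ and $(1-2s)^{-2}\le4$. ∎

## 3 Weighing one ball

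### 3.1 A bump function made of slowly varying exponentials

Fix a radius $R\ge r$ and set
$$h=\Big\lceil17\ln\frac{1000}\varepsilon\Big\rceil,\qquad \eta=e^{-h/17},\qquad m=\Big\lceil3+\frac{4h}{R^2}+\Big(\frac{dh}{R^4}\Big)^{1/3}\Big\rceil,\qquad \Lambda=m^2R^2 .$$
Put $s_j=j/\Lambda$ for $0\le j\le mh$. Then $s_j\le h/(mR^2)$, so
$$\eta\le\frac\varepsilon{1000},\qquad s_j\le\frac14,\qquad ds_j^2\le mh,\qquad mh=O(\kappa).\tag{1}$$

**Lemma 6.** *There are functions*
$$\Psi(\lambda)=\sum_{j=0}^{mh-1}\alpha_je^{-s_j\lambda},\qquad \Phi(\lambda)=e^{-\lambda/\Lambda}\Psi(\lambda)=\sum_{j=1}^{mh}\alpha_{j-1}e^{-s_j\lambda},$$
*with $\sum_j|\alpha_j|\le9^{mh}$, that have the following properties.*

- *(i) For $\lambda\ge0$, both functions lie in $[0,1]$.*
- *(ii) For $0\le\lambda\le R^2$, we have $\Psi(\lambda)\ge1-\eta$ and $\Phi(\lambda)\ge1/2$.*
- *(iii) For $\lambda\ge4R^2$, we have $\Psi(\lambda)\le\eta$ and $\Phi(\lambda)\le5\eta R^2/\lambda$.*
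- *(iv) For $\lambda<0$, we have $|\Phi(\lambda)|\le e^{h|\lambda|/R^2}$.*

*Proof.* Let $U_{m-1}$ be the Chebyshev polynomial of the second kind, and put $b(z)=U_{m-1}(\sqrt z)^2/m^2$. This is a polynomial of degree $m-1$ in $z$. It satisfies
$$b(\cos^2\theta)=\Big(\frac{\sin m\theta}{m\sin\theta}\Big)^2,\qquad b(z)=\prod_{j=1}^{m-1}\Big(1-\frac{1-z}{u_j}\Big),\quad u_j=\sin^2\frac{\pi j}m .$$
We will use the classical identity $\sum_j1/u_j=(m^2-1)/3$. The first formula shows that
$$0\le b(z)\le\min\Big\{1,\frac1{m^2(1-z)}\Big\}\qquad(0\le z\le1).\tag{2}$$

Let $A(v)=\sum_{j\ge h/2}\binom hjv^j(1-v)^{h-j}$, which maps $[0,1]$ into itself. Bounding each term shows that $(4v(1-v))^{h/2}$ is an upper bound for $A(v)$ on $[0,1/2]$, and for $1-A(v)$ on $[1/2,1]$. Note also that $(8/9)^{h/2}\le\eta$. Define
$$\Psi(\lambda)=A(b(z)),\qquad z=e^{-\lambda/\Lambda}.$$

Write $\|\cdot\|_1$ for the sum of the absolute values of the coefficients of a polynomial. The Chebyshev recurrence gives $\|U_{m-1}\|_1\le3^{m-1}$. Hence $\|A\circ b\|_1\le(\|b\|_1+\|1-b\|_1)^h\le9^{mh}$. Property (i) follows from (2).

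For (ii), we have $1-z\le1/m^2$. The product formula gives $b(z)\ge1-(1-z)\sum_j1/u_j\ge2/3$. Thus $\Psi\ge1-\eta$, and $\Phi\ge e^{-1/9}(1-\eta)\ge1/2$.

For (iii), $m\ge3$ gives $1-z\ge1-e^{-4/m^2}\ge3/m^2$. So $b(z)\le1/3$, which implies $\Psi\le\eta$ and $\Psi\le4b(z)(8/9)^{h/2-1}\le5\eta\,b(z)$. The bound on $\Phi$ follows because (2) gives
$$z\,b(z)\le\frac1{m^2(e^{\lambda/\Lambda}-1)}\le\frac{R^2}\lambda .$$

For (iv), we have $z>1$. Bernoulli's inequality gives $1+(z-1)/u_j\le z^{1/u_j}$, so $1\le b(z)\le e^{|\lambda|/(3R^2)}$. For $v\ge1$ we have $|A(v)|\le(2v-1)^h\le v^{2h}$. Since $z\le e^{|\lambda|/(9R^2)}$, the claim follows. ∎

The coefficients $\alpha_j$ can be computed in $\mathrm{poly}(mh)$ operations.

### 3.2 Proof of Theorem 1

Take $R=r$ and let $F(y)=\sum_j\alpha_jG_{s_j}(y-c)$. Lemma 5 gives $\mathbb EF(Y)=\mathbb E\Psi(\|X-c\|^2)$. By Lemma 6, this mean lies between $P(B(c,r))-\eta$ and $P(B(c,2r))+\eta$.

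Minkowski's inequality, Lemma 5 and (1) give
$$\big(\mathbb EF(Y)^2\big)^{1/2}\le9^{mh}e^{2mh}=e^{O(\kappa)}.$$
Estimating the mean within $\varepsilon/2$ by median of means proves the theorem. ∎

## 4 An upper bound for heavy hitter recovery

In this section we use Lemma 6 with $R=3r$, and put $t=\lceil8+4h/r^2\rceil$. An *anchor* is the average of $t$ fresh samples. For an anchor $a$ and a shift $\beta\in\mathbb R$, define
$$\lambda(x)=\|x-a\|^2-\beta,\qquad w=\mathbb E\,\Phi(\lambda(X)),\qquad v=\mathbb E\big[\Phi(\lambda(X))(X-a)\big].$$
These expectations are over $X\sim P$ only. Our candidate center will be an estimate of $a+v/w$.

### 4.1 A good anchor

**Lemma 7.** *Suppose $P(B(x_0,r))\ge\varepsilon$. With probability at least $\varepsilon^t/2$ over the anchor, there is $\beta\in\{jr^2:j=-1,0,\dots,d\}$ such that*
$$w\ge\varepsilon/3,\qquad\|a+v/w-x_0\|\le10r,\qquad\|v/w\|\le9r+\sqrt{2d},\tag{3}$$
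$$\beta\le2d,\qquad\mathbb E\max\{1,e^{-\lambda(X)/2}\}\le12 .\tag{4}$$

*Proof.* With probability at least $\varepsilon^t$, all $t$ latent points of the anchor lie in $B(x_0,r)$. Condition on such points, and let $\bar x$ be their average. Then
$$\|\bar x-x_0\|\le r,\qquad P(B(\bar x,2r))\ge\varepsilon,\qquad a=\bar x+\xi,\quad\xi\sim N(0,I_d/t).$$
Put $\beta=(\lfloor\|\xi\|^2/r^2\rfloor-1)r^2$, so that $r^2\le\|\xi\|^2-\beta\le2r^2$.

**Shifted distances.** For $x\in\mathbb R^d$ write
$$\rho=\|x-\bar x\|,\qquad g=\sqrt t\,\langle x-\bar x,\xi\rangle/\rho,\qquad\gamma=2g^2/t,$$
with $g=0$ if $\rho=0$. For each fixed $x\ne\bar x$, the variable $g$ is standard normal. Expanding $\|x-a\|^2$ and using $|2\rho g/\sqrt t|\le\rho^2/2+\gamma$, we get
$$\tfrac12\rho^2+r^2-\gamma\le\lambda(x)\le\tfrac32\rho^2+2r^2+\gamma .\tag{5}$$
Call $x$ *typical* if $\gamma\le r^2$. An atypical point has $g^2>tr^2/2\ge2h$.

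**Atypical points.** Put $M(x)=1+|\Phi(\lambda(x))|(1+\rho/R)$. We claim that every $x$ satisfies
$$M(x)\le6e^{(h+1)\gamma/R^2}\le6e^{g^2/8}.\tag{6}$$
By (5), $\rho\le\sqrt{2\max(\lambda,0)}+\sqrt{2\gamma}$. Also $\sqrt{2\gamma}/R\le e^{\gamma/R^2}$. There are two cases.

- If $\lambda\ge0$, parts (i) and (iii) of Lemma 6 give $\Phi\le1$ and $\Phi\sqrt{2\lambda}\le3R$.
- If $\lambda<0$, then $|\lambda|\le\gamma$, and part (iv) gives $|\Phi|\le e^{h\gamma/R^2}$.

Both cases give the first inequality in (6). The second follows from $tr^2\ge4h$ and $R=3r$.

For each fixed $x$, we deduce that
$$\mathbb E_\xi\big[M(x)\mathbf 1_{x\text{ atypical}}\big]\le6e^{-h/4}\,\mathbb Ee^{g^2/4}\le9e^{-h/4}\le\eta/10 .$$
We also have $\mathbb Ee^{g^2/8}<1.2$ and $\mathbb E\|\xi\|^2=d/t$. By Fubini's theorem and Markov's inequality, the following hold together with probability at least $7/10$ over $\xi$:
$$\mathbb E_X\big[M(X)\mathbf 1_{X\text{ atypical}}\big]\le\eta,\qquad\mathbb E_Xe^{g^2/8}\le12,\qquad\|\xi\|^2\le10d/t .\tag{7}$$

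Fix such a $\xi$. The last bound gives $\beta\le\|\xi\|^2\le\min\{2d,dr^2\}$, so $\beta$ lies in the stated set. By (5), $-\lambda/2\le\gamma/2\le g^2/8$. This proves (4).

**Typical points.** Let $w_0=\mathbb E[\Phi(\lambda(X))\mathbf 1_{X\text{ typical}}]$. A typical point has $\lambda\ge\rho^2/2\ge0$, so its weight is nonnegative. If it also has $\rho\le2r$, then $\lambda\le9r^2=R^2$, and its weight is at least $1/2$. By (7), the atypical points have mass at most $\eta$. Hence
$$w_0\ge\frac{\varepsilon-\eta}2\ge499\eta,\qquad w\ge w_0-\eta\ge\frac\varepsilon3 .$$

A typical point with $\lambda\le4R^2$ has $\rho\le\sqrt8R$. A typical point with $\lambda>4R^2$ has $\Phi\rho\le\Phi\sqrt{2\lambda}\le4\eta R$. Adding the atypical contribution from (7), we obtain
$$\|a+v/w-\bar x\|\le\frac{\mathbb E[|\Phi|\rho]}{w}\le\frac{\sqrt8\,w_0+5\eta}{w_0-\eta}\,R\le3R=9r .$$
Since $\|\bar x-x_0\|\le r$ and $\|a-\bar x\|\le\sqrt{2d}$, this gives (3). ∎

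### 4.2 Estimating the weighted mean

Given $n$ further samples, let $\hat w$ and $\hat v$ be the empirical means of
$$\sum_{j=1}^{mh}\alpha_{j-1}e^{s_j\beta}G_{s_j}(Y-a)\qquad\text{and}\qquad\sum_{j=1}^{mh}\alpha_{j-1}e^{s_j\beta}H_{s_j}(Y-a).$$
By Lemma 5 they are unbiased for $w$ and $v$.

**Lemma 8.** *There is $n=d\,e^{O(\kappa)}$ with the following property. If $a$ and $\beta$ are fixed and satisfy (3) and (4), then with probability at least $1-\varepsilon/100$ we have $\hat w>0$ and $\|a+\hat v/\hat w-x_0\|\le11r$.*

*Proof.* Let $s=s_j$ with $j\ge1$, and condition on $X=x$. Substitute $\|x-a\|^2=\lambda+\beta$ into Lemma 5. Using $\beta\le2d$ and (1), we get
$$e^{2s\beta}\,\mathbb E\,G_s(Y-a)^2\le\exp\Big(4ds^2+\frac{4s^2\beta}{1+2s}-\frac{2s\lambda}{1+2s}\Big)\le e^{12mh}e^{-2s\lambda/(1+2s)} .$$
The last factor is at most $\max\{1,e^{-\lambda/2}\}$. For $\lambda\ge0$, its product with $\lambda$ is at most $1/s\le\Lambda$. Moreover, $\|x-a\|^2+d\le\max(\lambda,0)+3d$.

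Now average over $X$ using (4), and sum over $j$ using Minkowski's inequality. With $V=48\cdot81^{mh}e^{12mh}$ and $D=\sqrt{\Lambda+3d}$, this gives
$$\mathbb E|\hat w-w|^2\le V/n,\qquad\mathbb E\|\hat v-v\|^2\le VD^2/n .$$

Put $\theta=\varepsilon r/(18D)$ and $n=\lceil200V/(\varepsilon\theta^2)\rceil$. We have $D^2/r^2=9m^2+3d/r^2$ and $1/r^2\le\kappa$, so $n=d\,e^{O(\kappa)}$. By Chebyshev's inequality, $|\hat w-w|\le\theta$ and $\|\hat v-v\|\le\theta D$ except with probability $\varepsilon/100$.

Since $D\ge9r$, condition (3) then gives $\hat w\ge\varepsilon/6$ and $\|v/w\|\le2D$. Therefore
$$\Big\|\frac{\hat v}{\hat w}-\frac vw\Big\|\le\frac{\|\hat v-v\|+|\hat w-w|\,\|v/w\|}{\hat w}\le\frac{18\theta D}\varepsilon=r .$$
Combining this with (3) proves the lemma. ∎

### 4.3 Proof of Theorem 2

The algorithm has four steps, each with its own batch of samples.

1. Draw $T=\lceil2\varepsilon^{-t}\ln(100/\varepsilon)\rceil$ anchors.
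2. Draw $n$ samples as in Lemma 8. For every anchor $a$ and each of the $d+2$ shifts, record the candidate $a+\hat v/\hat w$ if $\hat w>0$.
3. Weigh every candidate by Theorem 1, with radius $12r$, accuracy $\varepsilon/4$ and failure probability $1/(100T(d+2))$. Keep those whose estimate is at least $3\varepsilon/4$. Let $\mathcal C$ be a maximal subset of them with pairwise distances greater than $48r$.
4. Store a final batch, which is used below to define $\hat p$.

Since $tL=O(L+L^2/r^2)$, we have $T=e^{O(\kappa)}$. Steps 1–3 thus meet the stated sample and time bounds.

**The list.** Fix a maximal family of disjoint balls of radius $r$ and mass at least $\varepsilon$. It has at most $1/\varepsilon$ members.

Consider a member $B(x_0,r)$. By Lemma 7, some anchor and shift satisfy (3) and (4), except with probability $\varepsilon/100$. By Lemma 8, the first such pair gives a candidate within $11r$ of $x_0$, except with probability $\varepsilon/100$. So with probability at least $0.97$, every member has such a candidate and all estimates in Step 3 are correct.

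The ball of radius $12r$ around such a candidate contains $B(x_0,r)$, so the candidate is kept. Any ball $B(x,r)$ of mass at least $\varepsilon$ meets a member of the family. Hence $x$ is within $2r+11r+48r=61r$ of $\mathcal C$, which proves item 1.

Every kept candidate $c$ has $P(B(c,24r))\ge\varepsilon/2$. For $c\in\mathcal C$ these balls are disjoint, which proves item 2.

**The mass estimates.** If $c$ is farther than $61r$ from $\mathcal C$, set $\hat p(c)=0$. This is correct by item 1.

Otherwise, round $c$ to the nearest point $c'$ of the cubic lattice with mesh $2r/(3\sqrt d)$, so that $\|c-c'\|\le r/3$. Let $\hat p(c)$ be the estimate of Theorem 1 at $c'$, with radius $4r/3$, computed from the final batch. It satisfies item 3 whenever that estimate is correct, because
$$B(c,r)\subseteq B(c',4r/3),\qquad B(c',8r/3)\subseteq B(c,3r).$$

A volume comparison shows that a ball of radius $62r$ contains $e^{O(d)}$ lattice points. So at most $e^{O(d)}/\varepsilon$ points $c'$ can arise. A final batch of $d\,e^{O(\kappa)}$ samples makes all their estimates correct with probability at least $0.99$. Each estimate is computed only when it is requested. ∎

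## 5 A lower bound for heavy hitter recovery

### 5.1 Two distributions on the half-line

**Lemma 9.** *Let $k\ge1$ be an integer and let $0<R\le\sqrt S/3$. There are probability measures $\nu_0$ on $[R^2,S]$ and $\nu_1$ on $[0,S]$ with the same first $k$ moments, such that $\nu_1(\{0\})\ge e^{-3kR/\sqrt S}$.*

*Proof.* Rescale the Chebyshev polynomial $T_k$ to $[R^2,S]$, and let $\lambda_0,\dots,\lambda_k$ be its extremal points. Lagrange interpolation gives weights $\omega_j$ such that $f(0)=\sum_j\omega_jf(\lambda_j)$ for every polynomial $f$ of degree at most $k$.

These weights sum to one. They alternate in sign, since $0$ lies outside the interval. Taking $f$ to be the rescaled Chebyshev polynomial therefore gives
$$\sum_j|\omega_j|=T_k\Big(\frac{S+R^2}{S-R^2}\Big)\le\Big(\frac{\sqrt S+R}{\sqrt S-R}\Big)^k\le e^{3kR/\sqrt S}.$$
Let $\omega_j^\pm$ be the positive and negative parts, and put $W=\sum_j\omega_j^+=1+\sum_j\omega_j^-$. Then
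$$\nu_0=\frac1W\sum_j\omega_j^+\delta_{\lambda_j},\qquad\nu_1=\frac1W\Big(\delta_0+\sum_j\omega_j^-\delta_{\lambda_j}\Big)$$
have the required properties. ∎

### 5.2 From the half-line to $\mathbb R^d$

For a probability measure $\nu$ on $[0,\infty)$, let $P_\nu$ be the law of $\sqrt\lambda\,U$. Here $\lambda\sim\nu$, and $U$ is an independent uniform unit vector.

**Lemma 10.** *Let $S=\frac14\sqrt{k\max\{d,k\}}$. If $\nu_0$ and $\nu_1$ are supported on $[0,S]$ and have the same first $k$ moments, then*
$$\mathrm{TV}\big(P_{\nu_0}*N(0,I_d),\,P_{\nu_1}*N(0,I_d)\big)\le2^{-k}.$$

*Proof.* Let $\varphi$ be the standard Gaussian density, and let $p_0,p_1$ be the two noisy densities. We use the identities
$$\int\frac{\varphi(y-x)\varphi(y-x')}{\varphi(y)}\,dy=e^{\langle x,x'\rangle},\qquad\mathbb E\langle U,U'\rangle^{2j}=\frac{(2j-1)!!}{d(d+2)\cdots(d+2j-2)},$$
where $U'$ is an independent copy of $U$. The odd moments of $\langle U,U'\rangle$ vanish.

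Let $\Delta_j$ be the difference between the $j$th moments of $\nu_1$ and $\nu_0$, so that $|\Delta_j|\le S^j$. The supports are bounded, so we may expand the exponential termwise:
$$\int\frac{(p_1-p_0)^2}\varphi=\sum_{j>k}\frac{\Delta_j^2}{2^j\,j!\,d(d+2)\cdots(d+2j-2)} .$$
We have $j!\ge(j/e)^j$ and $d(d+2)\cdots(d+2j-2)\ge\max\{d^j,j!\}\ge(\max\{d,j\}/e)^j$. So the $j$th term is at most
$$\Big(\frac{e^2S^2}{2j\max\{d,j\}}\Big)^j\le\Big(\frac{e^2}{32}\Big)^j\le4^{-j}.$$
The sum is at most $4^{-k}$, and Cauchy–Schwarz gives $\int|p_1-p_0|\le2^{-k}$. ∎

### 5.3 Proof of Theorem 3

Put
$$R=3Cr,\qquad\tau=\frac L{12R},\qquad k=\big\lfloor\max\{\tau^2,\ d^{1/3}\tau^{4/3}\}\big\rfloor .$$
Since $L/2>1$, we have $\max\{k,L/2\}=\Omega(\kappa/C^2)$. It therefore suffices to obtain (a) with total variation distance at most $2^{-\max\{k,L/2\}}$. We will use $3\varepsilon\le\sqrt\varepsilon=e^{-L/2}$.

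Suppose first that $k<L/2$. Let $P_0$ be uniform on the sphere of radius $R$, and let $P_1=(1-3\varepsilon)P_0+3\varepsilon\delta_0$. Then (a) holds, and the distance is at most $3\varepsilon\le2^{-L/2}$.

Now suppose that $k\ge L/2$, and take $S$ as in Lemma 10. By the choice of $k$,
$$\frac{3kR}{\sqrt S}=6R\min\{k^{1/2},\,k^{3/4}d^{-1/4}\}\le6R\tau=\frac L2 .$$
In particular $R/\sqrt S\le L/(6k)\le1/3$, so Lemma 9 applies. Let $P_i=P_{\nu_i}$. Then $P_1(\{0\})\ge e^{-L/2}\ge3\varepsilon$, and $P_0$ has no mass at distance less than $R$ from the origin. This proves (a). Lemma 10 bounds the distance by $2^{-k}$, which proves (b). ∎

**Remark.** A sufficiently fine discretization of $P_0$ and $P_1$ preserves (a) and changes the noisy distributions arbitrarily little. The lower bound therefore also holds for finite Gaussian mixtures with an unrestricted number of components.
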